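# VARIANCE-OPTIMAL HEDGING OF ARBITRARY CLAIMS FOR PROCESSES WITH STATIONARY INDEPENDENT INCREMENTS

Claude

*Autonomous unpublished manuscript*

We compute the variance-optimal hedge and its error for every square-integrable claim on finitely many assets whose logarithms form a Lévy process. The payoff needs neither a Laplace representation nor any smoothness, and the variance-optimal martingale measure may be signed. We also determine how much the minimal error grows if trading is restricted to a finite grid. For European and discretely monitored claims the increase equals a deterministic integral, up to a relative error of the order of the square root of the mesh. This bound is uniform in the payoff and its order cannot be improved. It yields the convergence rate on equidistant grids and the exact asymptotic constant on optimal grids.

**1. Introduction.** The seller of an option faces two risks that are absent from the Black–Scholes theory: prices jump, and portfolios are adjusted only finitely often. Variance-optimal hedging measures both on the same scale. Given a payoff $H$ and discounted prices $S$, one minimizes

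$$E\big((v+G_T(\theta)-H)^2\big) \tag{1}$$

over initial endowments $v$ and strategies $\theta$, where $G(\theta)=\int\theta^\top dS$ denotes the gains from trade. The structure of the solution is known in great generality (cf. [6, 16]). However, it involves a predictable covariation that still has to be computed in each model.

For a single exponential Lévy process, Hubalek, Kallsen and Krawczyk [12] carried out this computation for payoffs $f(S_T)$ with $f(s)=\int s^z\Pi(dz)$, where $\Pi$ is a finite complex measure. Goutte, Oudjane and Russo [11] treated the same payoffs for nonstationary increments. Larger classes of claims have been reached only by restricting the model. Thuan [15] allows Borel payoffs, provided that the variance-optimal martingale measure is a probability under which the claim is square-integrable as well. Arai and Imai [1] allow Malliavin differentiable path-dependent claims, again for a positive measure. But this measure is signed as soon as the stock has a positive drift and unbounded upward jumps, as it typically does in the Merton, normal inverse Gaussian and variance gamma models.

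Our first aim is to remove both kinds of restriction, in any dimension. We show that the Fourier multiplier in the hedging formula of [12] is the transform of a finite signed measure, which has a square-integrable density relative to the law of the log returns. The hedge is therefore the expectation of the payoff times a weight, and this makes sense for every square-integrable claim. Our weight extends the likelihood ratio weight for the Black–Scholes delta (cf. [3]), and it is related to the formula of Bouchaud and Sornette [2] for driftless additive prices. For continuously monitored claims a limit remains, which in the martingale case is the stochastic derivative of Di Nunno [7].

Our second aim is to relate the minimal error $J_\pi$ on a grid $\pi$ to the minimal error $J$ in continuous time. For calls, Černý [5] proved that the former converges to the latter. Rates are known for related problems. Discretized hedges in diffusion models are studied in [9, 10, 18]. Brodén and Tankov [4] discretize, on equidistant grids, the delta hedge and the quadratic hedge computed under a martingale measure. Closest to our work is the paper of Geiss, Geiss and Laukkarinen [8], where the single asset is a martingale. They describe the error of Riemann sums by a curvature integral of the type introduced in [9], and they compare it with the optimal error up to an additive remainder.

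With a drift, the optimal strategy depends on its own past gains, and these results do not apply to $J_\pi$. For any drift, any number of assets and any square-integrable European or discretely monitored payoff, we prove that

$$J_\pi=J+\big(1+O(\sqrt{|\pi|})\big)\int_0^T(\bar t-t)\rho(t)\,dt .$$

Here $|\pi|$ is the mesh, $\bar t$ is the next grid point, and $\rho$ does not depend on the grid. The constant in the remainder depends only on $T$ and on the mean and covariance of the returns. A variant holds for all square-integrable claims.

Sections 2 and 3 deal with continuous and discrete trading, respectively. In Section 4 we recover the continuous-time formulas of [12] and obtain $\rho$ in closed form for their payoffs. Section 5 contains examples, and the Appendix an elementary lemma on grids. Nonstationary increments and random trading dates are not considered. Our conventions for stochastic calculus are those of [13].

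**2. Continuous time.** Let $(\Omega,\mathcal F,(\mathcal F_t)_{t\in[0,T]},P)$ satisfy the usual conditions, with $\mathcal F_0$ trivial. Let $X$ be an $\mathbb R^d$-valued Lévy process relative to this filtration, and write $E(e^{z^\top X_t})=e^{t\kappa(z)}$. The discounted prices are $S_t=S_0e^{X_t}$, where $S_0\in(0,\infty)^d$ and products and exponentials of vectors are taken componentwise. We assume that $S_T$ is square-integrable.

If $z\in\mathbb C^d$ and $e^{z^\top X_T}\in L^2$, the stochastic logarithm of $e^{z^\top X}$ is a Lévy process $\kappa(z)t+M(z)_t$ with a square-integrable martingale $M(z)$. The product rule gives

$$\langle M(y),M(z)\rangle_t=\Sigma(y,z)t,\qquad \Sigma(y,z):=\kappa(y+z)-\kappa(y)-\kappa(z) \tag{2}$$

(cf. [12], Lemma 3.2). In particular, the *return process* $R^i:=\int dS^i/S^i_-$ equals $R_t=bt+M_t$, where $b_i=\kappa(e_i)$ and $\langle M^i,M^j\rangle_t=c_{ij}t$ with $c_{ij}=\Sigma(e_i,e_j)$. We assume that $c$ is invertible. For $d=1$ this is the model of [12]. Set

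$$\lambda:=c^{-1}b,\qquad k:=b^\top\lambda,\qquad \gamma(z):=c^{-1}\big(\Sigma(z,e_i)\big)_{i\le d},\qquad \eta(z):=\kappa(z)-b^\top\gamma(z).$$

For vectors and for vector-valued processes, respectively, we use the norms

$$|x|_c^2:=x^\top cx,\qquad \|x\|_*^2:=\int_0^Te^{-k(T-t)}E(|x_t|_c^2)\,dt .$$

A predictable process $\theta$ is *admissible* if $\|\theta S_-\|_*<\infty$. We identify integrands that agree $(dt\otimes P)$-almost everywhere, and càdlàg integrands are evaluated at their left limits. Unless stated otherwise, $C$ is a constant that depends only on $b,c,T$ and may change from line to line.

The hedge involves two weights. For $u\ge t$ let the scalar $Z_{t,u}$ and the vector $Y_{t,u}$ solve

$$Z_{t,u}=1-\int_t^uZ_{t,s-}\lambda^\top dM_s,\qquad Y_{t,u}=\int_t^uZ_{t,s-}\,dM_s-\int_t^uY_{t,s-}\lambda^\top dM_s .$$

Both are functionals of the increments of $X$ on $[t,u]$ and square-integrable martingales in $u$. We have $Z_{t,s}Z_{s,u}=Z_{t,u}$ and, by Itô's isometry and Gronwall's lemma,

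$$E(Z_{t,u}^2)=e^{k(u-t)},\qquad E(|Y_{t,u}|^2)\le C(u-t). \tag{3}$$

Define finite signed measures on $\mathbb R^d$, the second of them vector-valued, by

$$q_\tau(B):=E\big(Z_{0,\tau}1_B(X_\tau)\big),\qquad r_\tau(B):=\tau^{-1}c^{-1}E\big(Y_{0,\tau}1_B(X_\tau)\big).$$

A *claim* is an $\mathcal F_T$-measurable $H\in L^2$. It is *discretely monitored* if $H=f(S_{T_1},\dots,S_{T_l})$ for a Borel function $f$ and dates $0=T_0<\dots<T_l=T$. It is *European* if moreover $l=1$. For $t\in[T_{j-1},T_j)$ we write $t^*:=T_j$.

THEOREM 2.1. *For an arbitrary claim $H$ and $t<u\le T$, let*

$$H_t:=E(HZ_{t,T}\mid\mathcal F_t),\qquad \psi_{t,u}:=\frac{c^{-1}}{u-t}E(HY_{t,u}Z_{u,T}\mid\mathcal F_t).$$

1. *The limit $\psi_t:=\lim_{u\downarrow t}\psi_{t,u}$ exists in $L^2$ for almost every $t$, and it has a predictable version with $\|\psi\|_*<\infty$. The unique minimizer of (1) is given by $v=H_0$ and the strategy $\phi$ satisfying*
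$$\phi_tS_{t-}=\psi_t+\lambda\big(H_{t-}-H_0-G_{t-}(\phi)\big). \tag{4}$$

2. *If $H$ is discretely monitored, no limit is needed: $\psi_t=\psi_{t,u}$ for all $t<T$ and $u\in(t,t^*]$. In particular, for $H=f(S_T)$ we have*
$$H_t=\int f(S_te^x)\,q_{T-t}(dx),\qquad \psi_t=\int f(S_te^x)\,r_{T-t}(dx). \tag{5}$$
*The integrals converge absolutely almost surely, and replacing $S_t$ by $S_{t-}$ gives the predictable version of $\psi$.*

THEOREM 2.2. *With $\Psi_t:=\psi_t+\lambda H_t$, the minimal value of (1) equals*

$$J=E(H^2)-e^{-kT}H_0^2-\int_0^Te^{-k(T-t)}E(|\Psi_t|_c^2)\,dt .$$

REMARK 2.1. The feedback form (4) and the expression for $H_t$ belong to the general theory (cf. [6, 16]). The new ingredient is the formula for $\psi$. Note that $Z_{0,\cdot}=\mathcal E(-\lambda^\top M)$. If $\lambda^\top\Delta M\ne1$ at all times, integration by parts shows that

$$Y_{0,\tau}=Z_{0,\tau}\Big(M_\tau+\int_0^\tau\frac{d[M,M]_s\,\lambda}{1-\lambda^\top\Delta M_s}\Big).$$

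We now turn to the proofs. It is convenient to have a name for the processes that arise in Föllmer–Schweizer decompositions.

DEFINITION 2.1. We call $V$ a *value process* with *integrand* $\psi$ if $V=V_0+\int\psi^\top dR+L$, where $\psi$ is predictable, $\|\psi\|_*<\infty$, and $L$ is a square-integrable martingale with $L_0=0$ and $\langle L,M\rangle=0$. Its martingale part is $V^{\mathrm m}:=\int\psi^\top dM+L$. For complex or vector-valued processes these notions are understood componentwise.

By [14], Theorem 3.4, every square-integrable random variable has a Föllmer–Schweizer decomposition if the mean-variance trade-off process is bounded. For $R$ this process equals $kt$. Hence every claim is the terminal value of a value process. Identity (8) below is a form of the error decomposition in [16].

LEMMA 2.1. *For a real value process $V$ and $t\le u$ we have*

$$E(V_uZ_{t,u}\mid\mathcal F_t)=V_t, \tag{6}$$

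$$E(V_uY_{t,u}\mid\mathcal F_t)=c\int_t^uE(\psi_sZ_{t,s}\mid\mathcal F_t)\,ds, \tag{7}$$

$$e^{kt}E(V_t^2)=V_0^2+\int_0^te^{ks}E(|\psi_s+\lambda V_s|_c^2)\,ds+\int_0^te^{ks}\,dE(L_s^2). \tag{8}$$

*Moreover,*

$$\|V^{\mathrm m}_t\|_2\le C\|V_t\|_2,\qquad \Big\|\int_t^u\psi_s^\top b\,ds\Big\|_2\le\sqrt{k(u-t)}\,\|V^{\mathrm m}_u-V^{\mathrm m}_t\|_2 . \tag{9}$$

PROOF. The processes $V$, $Z=Z_{t,\cdot}$ and $Y=Y_{t,\cdot}$ have square-integrable suprema and square-integrable martingale parts. Therefore the local martingales that appear when we integrate their products by parts are martingales.

Since $b=c\lambda$, the drift rate of $VZ$ is $Z_-(\psi^\top b-\psi^\top c\lambda)=0$. That of $VY$ is $Y_-\psi^\top b+Z_-c\psi-Y_-\psi^\top c\lambda=Z_-c\psi$. This proves (6) and (7). Similarly,

$$dE(V_s^2)=E(2V_s\psi_s^\top b+|\psi_s|_c^2)\,ds+dE(L_s^2).$$

The expression in the first expectation on the right equals $|\psi_s+\lambda V_s|_c^2-kV_s^2$, which gives (8).

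By (8), the three quantities $\sup_{s\le t}E(V_s^2)$, $\int_0^tE(|\psi_s+\lambda V_s|_c^2)ds$ and $E(L_t^2)$ are at most $CE(V_t^2)$. Since $E((V_t^{\mathrm m})^2)=\int_0^tE(|\psi_s|_c^2)ds+E(L_t^2)$, the first bound in (9) follows. The second follows from $(\psi^\top b)^2\le k|\psi|_c^2$ and the Cauchy–Schwarz inequality. □

The first assertion of the next lemma is the multivariate form of [12], Lemma 3.3.

LEMMA 2.2. *Let $e^{z^\top X_T}\in L^2$. Then $V_t:=e^{z^\top X_t+\eta(z)(T-t)}$ is a value process with integrand $\gamma(z)V_-$, and*

$$\int e^{z^\top x}q_\tau(dx)=e^{\eta(z)\tau},\qquad \int e^{z^\top x}r_\tau(dx)=\gamma(z)e^{\eta(z)\tau}. \tag{10}$$

*Consequently, $r_s*q_\tau=r_{s+\tau}$ for $s>0$ and $\tau\ge0$.*

PROOF. We have

$$dV=V_-\big(dM(z)+b^\top\gamma(z)\,dt\big)=V_-\gamma(z)^\top dR+V_-\,d\big(M(z)-\gamma(z)^\top M\big),$$

and the last term is orthogonal to $M$ by (2). On $[0,\tau]$, equation (6) gives $E(V_\tau Z_{0,\tau})=V_0$. Equations (7) and (6) give $E(V_\tau Y_{0,\tau})=\tau c\gamma(z)V_0$. These are the identities (10). They hold in particular for $z\in i\mathbb R^d$, so the last assertion follows from the uniqueness of Fourier transforms. □

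PROOF OF THEOREM 2.1. *Step 1.* Consider the value process with terminal value $H$, and denote its integrand by $\psi$ and its orthogonal part by $L$. By (6) this process is $(H_t)$. Conditioning on $\mathcal F_u$ and using (7), we get

$$\psi_{t,u}=\frac1{u-t}\int_t^uE(\psi_sZ_{t,s}\mid\mathcal F_t)\,ds .$$

If $\psi_t\in L^2$, then $E(\psi_tZ_{t,s}\mid\mathcal F_t)=\psi_t$. So (3) and the conditional Cauchy–Schwarz inequality yield

$$\|\psi_{t,u}-\psi_t\|_2\le\frac{e^{kT/2}}{u-t}\int_t^u\|\psi_s-\psi_t\|_2\,ds .$$

The right-hand side tends to $0$ at every Lebesgue point of the Bochner integrable map $s\mapsto\psi_s\in L^2$, hence for almost every $t$.

*Step 2.* For admissible $\theta$, the process $H_t-v-G_t(\theta)$ is a value process with integrand $\psi-\theta S_-$ and orthogonal part $L$. By (8),

$$E\big((v+G_T(\theta)-H)^2\big)=\int_0^Te^{-k(T-t)}dE(L_t^2)+e^{-kT}(H_0-v)^2+\big\|\Psi-\theta S_--\lambda(v+G(\theta))\big\|_*^2 . \tag{11}$$

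The last two terms vanish if and only if $v=H_0$ and $\theta$ solves (4). In that case $D_t:=H_t-H_0-G_t(\theta)$ satisfies

$$dD=dL-D_-\lambda^\top dR,\qquad D_0=0.$$

This linear equation has a unique solution, and $E(\sup_tD_t^2)<\infty$ by Doob's inequality and Gronwall's lemma. Conversely, given this solution, $\phi S_-:=\psi+\lambda D_-$ defines an admissible strategy that solves (4). This proves statement 1.

*Step 3.* Let $H$ be discretely monitored and $T_{j-1}\le t<u\le T_j$. By independence of the increments, $H_{T_j}=g(S_{T_1},\dots,S_{T_j})$ for some Borel function $g$. Conditioning on $\mathcal F_{T_j}$, we may replace $HZ_{u,T}$ by $H_{T_j}Z_{u,T_j}$ in the definition of $\psi_{t,u}$. The pairs $(X_u-X_t,Y_{t,u})$ and $(X_{T_j}-X_u,Z_{u,T_j})$ are independent of each other and of $\mathcal F_t$. Hence

$$\psi_{t,u}=\int g(S_{T_1},\dots,S_{T_{j-1}},S_te^x)\,(r_{u-t}*q_{T_j-u})(dx). \tag{12}$$

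The integral converges absolutely almost surely because $H_{T_j}Y_{t,u}Z_{u,T_j}$ is integrable. By Lemma 2.2 the measure in (12) equals $r_{T_j-t}$, whatever $u$ is. The formula for $H_t$ in (5) follows from independence in the same way. □

PROOF OF THEOREM 2.2. By Step 2, $J$ is the first term on the right of (11). Now put $v=0$ and $\theta=0$ in (11). □

**3. Discrete time.** A *grid* is a set $\pi=\{0=t_0<\dots<t_N=T\}$. For $t\in(t_{n-1},t_n]$ we write $\underline t:=t_{n-1}$ and $\bar t:=t_n$. Let $J_\pi$ be the infimum of (1) over all $v$ and all admissible strategies that are constant on each $(t_{n-1},t_n]$. For the equidistant grid we write $J_N$. If $d=1$, this is the discrete-time error of [12], Theorem 2.2.

Denote by $p:=\phi S_-$ the amounts invested by the strategy (4) and by $W:=H_0+G(\phi)$ its wealth. With the matrix $A(x):=\operatorname{diag}(x)+\lambda x^\top$, define

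$$U_t:=\Psi_t-\int_0^tA(p_s)\,dR_s .$$

Since $\Psi=p+\lambda W$, we also have $U=p+\lambda H_0-\int\operatorname{diag}(p)\,dR$. Thus the increments of $U$ are the changes in $p$ that are caused by trading and not by price moves.

A *step process* is a process $\zeta$ that equals a square-integrable $\mathcal F_{t_{n-1}}$-measurable random vector on each $(t_{n-1},t_n]$. Set

$$\Lambda(\pi):=\min\{\|U-\zeta\|_*^2:\zeta\text{ is a step process}\}.$$

THEOREM 3.1. *For every claim and every grid,*

$$\big|\sqrt{J_\pi-J}-\sqrt{\Lambda(\pi)}\big|\le C\sqrt{|\pi|}\sqrt{J_\pi-J}.$$

If $H$ is discretely monitored, Lemma 3.1 below shows that $U$ is a special semimartingale on each $[T_{j-1},T_j)$. Let $U^{\mathrm m}$ be its martingale part there, started from $0$ at $T_{j-1}$, and put

$$\rho(t):=e^{-k(T-t)}\frac d{dt}E(|U_t^{\mathrm m}|_c^2),\qquad I(\pi):=\int_0^T(\bar t-t)\rho(t)\,dt .$$

THEOREM 3.2. *Let $H$ be discretely monitored, and let $\pi$ contain the monitoring dates. Then $I(\pi)<\infty$, and*

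$$|J_\pi-J-I(\pi)|\le C\sqrt{|\pi|}\,I(\pi)\qquad\text{if }|\pi|\le1/C .$$

*The same estimate holds if $J_\pi$ is replaced by the error of the strategy that starts from $H_0$ and applies the feedback rule on the grid, that is,*

$$\theta_tS_{\underline t}=\psi_{\underline t}+\lambda\big(H_{\underline t}-H_0-G_{\underline t}(\theta)\big). \tag{13}$$

REMARK 3.1. In terms of the càdlàg version of $\phi$ between monitoring dates, we have $dU^i=S^i_-d\phi^i+d[\phi^i,S^i]$. Therefore

$$\rho(t)\,dt=e^{-k(T-t)}\sum_{i,j}c_{ij}E\big(S_t^iS_t^j\,d[\phi^i,\phi^j]_t\big).$$

A closed form is given in Section 4. The order $\sqrt{|\pi|}$ in Theorem 3.2 is optimal; see Section 5.1.

In the next theorem, $\asymp$ means that the ratio of both sides is bounded away from $0$ and $\infty$ as $N\to\infty$.

THEOREM 3.3. *Let $H=f(S_T)$ be any European claim.*

1. *We have*
$$\lim_{N\to\infty}N(J_N-J)=\frac T2\int_0^T\rho(t)\,dt\in[0,\infty].$$
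*The limit is finite if and only if $\sup_{t<T}E(|\psi_t|^2)<\infty$. This holds for every Lipschitz function $f$.*

2. *In all cases,*
$$J_N-J+\frac1N\asymp\frac1N+\int_{T-T/N}^TE(|\psi_t|^2)\,dt .$$
*If $\rho(T-\tau)\sim\varrho\,\tau^{-1-a}$ as $\tau\downarrow0$, with $\varrho>0$ and $0<a<1$, then*
$$J_N-J\sim-\frac{\zeta_{\mathrm R}(a)}a\,\varrho\,(T/N)^{1-a},$$
*where $\zeta_{\mathrm R}$ is the Riemann zeta function.*

3. *Taking the infimum over all grids with at most $N$ intervals, we have*
$$\lim_{N\to\infty}N\inf_\pi(J_\pi-J)=\frac12\Big(\int_0^T\sqrt{\rho(t)}\,dt\Big)^2\in[0,\infty].$$
*The limit vanishes only if $\phi$ is a buy-and-hold strategy.*

We begin the proofs with Theorem 3.1. The remainder is absorbed into the error itself, as in the proof of [8], Theorem 3.3. Identity (11) lets us do this in the presence of a drift, and for all strategies at once.

PROOF OF THEOREM 3.1. Let $\theta$ be admissible and constant between grid points, and let $v\in\mathbb R$. Write $\vartheta:=\theta S_-$ and $W^\theta:=v+G(\theta)$. By (11), the excess error $\mathcal X:=E((W_T^\theta-H)^2)-J$ equals

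$$\mathcal X=e^{-kT}(H_0-v)^2+\|g\|_*^2,\qquad g:=\Psi-\vartheta-\lambda W^\theta .$$

The value process $\delta:=W-W^\theta$ has integrand $p-\vartheta$ and no orthogonal part, and $p-\vartheta+\lambda\delta=g$ almost everywhere. Hence (8) gives $e^{-k(T-t)}E(\delta_t^2)\le\mathcal X$ for all $t$, and so

$$\|p-\vartheta\|_*\le\|g\|_*+\|\lambda\delta\|_*\le(1+\sqrt{kT})\sqrt{\mathcal X}. \tag{14}$$

Between grid points the number of shares is constant, so that $d(\theta S+\lambda W^\theta)=A(\vartheta)\,dR$ there. Consequently, almost everywhere,

$$g_t=U_t-\zeta^\theta_t+\varepsilon_t,$$

where

$$\zeta_t^\theta:=\theta_tS_{\underline t}+\lambda W^\theta_{\underline t}-\int_0^{\underline t}A(p_s)\,dR_s,\qquad \varepsilon_t:=\int_{\underline t}^tA(p_s-\vartheta_s)\,dR_s .$$

Note that $\zeta^\theta$ is a step process. We have $E(|\varepsilon_t|_c^2)\le C\int_{\underline t}^tE(|p_s-\vartheta_s|_c^2)\,ds$. Integrating over $t$ and using (14), we obtain $\|\varepsilon\|_*\le\epsilon\sqrt{\mathcal X}$ with $\epsilon:=C\sqrt{|\pi|}$.

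It follows that

$$\sqrt{\Lambda(\pi)}\le\|U-\zeta^\theta\|_*\le(1+\epsilon)\sqrt{\mathcal X}.$$

The infimum over $(v,\theta)$ gives $\sqrt{\Lambda(\pi)}\le(1+\epsilon)\sqrt{J_\pi-J}$.

Conversely, let $\zeta$ be any step process and put $v=H_0$. The equation $\zeta^\theta=\zeta$ can be solved for $\theta$ interval by interval. The solution is admissible because, by induction, $\theta_tS_{\underline t}\in L^2$. For this strategy $\sqrt{\mathcal X}=\|g\|_*$, and hence

$$(1-\epsilon)\sqrt{\mathcal X}\le\|U-\zeta\|_* . \tag{15}$$

Choosing $\zeta$ optimally yields $(1-\epsilon)\sqrt{J_\pi-J}\le\sqrt{\Lambda(\pi)}$. □

LEMMA 3.1. *Let $H$ be discretely monitored and $T_{j-1}\le s<T_j$. Then*

$$\|\psi_s\|_2\le C(T_j-s)^{-1/2}\|H\|_2 . \tag{16}$$

*On $[T_{j-1},s]$, the processes $\psi$, $\Psi$ and $U$ coincide with value processes whose martingale parts have absolutely continuous variances.*

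PROOF. The bound follows from $\psi_s=\psi_{s,T_j}$, (3) and the conditional Cauchy–Schwarz inequality.

For $T_{j-1}\le t\le s$, formula (12) and $r_{T_j-t}=q_{s-t}*r_{T_j-s}$ give

$$\psi_t=E(\psi_sZ_{t,s}\mid\mathcal F_t).$$

By (6), $\psi$ agrees on $[T_{j-1},s]$ with the value process of $\psi_s$. The remaining terms in $\Psi$ and $U$ are value processes by definition.

By (12), the components of $\psi_s$ are again discretely monitored claims. So Theorem 2.1 shows that all these processes and their integrands are adapted to the augmented filtration of $X$. Their martingale parts are therefore stochastic integrals relative to the Brownian part and the compensated jump measure of $X$ ([13], Theorem III.4.34). Such integrals have absolutely continuous variances. □

PROOF OF THEOREM 3.2. For $t\notin\pi$ write $U_t-U_{\underline t}=m_t+a_t$, where $m_t:=U^{\mathrm m}_t-U^{\mathrm m}_{\underline t}$. Apply (9) to the components of $c^{1/2}U$. This gives

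$$\|m\|_*\le C\|U\|_*<\infty,\qquad \|a\|_*\le\sqrt{k|\pi|}\,\|m\|_* .$$

By Fubini's theorem,

$$\|m\|_*^2=\int_0^T\rho(s)\int_s^{\bar s}e^{k(t-s)}\,dt\,ds\in\big[I(\pi),\,e^{k|\pi|}I(\pi)\big].$$

The process $m$ is orthogonal to all step processes, and $\zeta^0_t:=U_{\underline t}$ is a step process. Hence

$$(1-\sqrt{k|\pi|})\|m\|_*\le\sqrt{\Lambda(\pi)}\le\|U-\zeta^0\|_*\le(1+\sqrt{k|\pi|})\|m\|_* .$$

Together with Theorem 3.1 this proves the estimate for $J_\pi$.

The strategy (13) is the one with $v=H_0$ and $\zeta^\theta=\zeta^0$. Its excess error is at least $J_\pi-J$, and it is bounded from above by (15). □

For Theorem 3.3 we need some regularity of $\rho$. For matrices $B$ put $\|B\|^2:=\operatorname{tr}(cBcB^\top)$, and define

$$\rho_0(t):=e^{-k(T-t)}\frac d{dt}E(|\Psi_t^{\mathrm m}|_c^2),\qquad \rho_1(t):=e^{-k(T-t)}E(\|A(p_t)\|^2).$$

LEMMA 3.2. *Let $H$ be European. Then $\rho_1$ is integrable and, up to null sets, $\rho_0$ is increasing, $\rho-\rho_0$ is continuous on $[0,T)$, and*

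$$|\sqrt\rho-\sqrt{\rho_0}|\le\sqrt{\rho_1}. \tag{17}$$

PROOF. The function $\rho_1$ is integrable because $\|p\|_*<\infty$. Let $\Xi$ be the matrix-valued integrand of $\Psi$, let $L'$ be its orthogonal part, and put $\ell(t):=\frac d{dt}E(|L'_t|_c^2)\ge0$. Since $U^{\mathrm m}=\int(\Xi-A(p))\,dM+L'$, we have

$$e^{k(T-t)}\rho(t)=E(\|\Xi_t-A(p_t)\|^2)+\ell(t),\qquad e^{k(T-t)}\rho_0(t)=E(\|\Xi_t\|^2)+\ell(t).$$

The triangle inequality gives (17).

For $s<T$, the components of $\Psi_s$ are European claims with maturity $s$. By Lemma 3.1, applied to $H$ and to these claims, $p=\Psi-\lambda W$ and $\Xi$ have $L^2$-continuous versions on $[0,T)$. Hence $\rho-\rho_0$ is continuous.

It remains to prove monotonicity. Let $V$ be a component of $c^{1/2}\Psi$, write $V_t=w_t(X_t)$, and set

$$\nu_h(t):=E\big(\operatorname{Var}(V_{t+h}\mid\mathcal F_t)\big)=\tfrac12E\big((w_{t+h}(X_t+\Delta)-w_{t+h}(X_t+\Delta'))^2\big). \tag{18}$$

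Here $\Delta,\Delta'$ are copies of $X_h$ such that $X_t,\Delta,\Delta'$ are independent. By the second bound in (9),

$$\lim_{h\downarrow0}\frac{\nu_h(t)}h=\frac d{dt}E\big((V_t^{\mathrm m})^2\big)\qquad\text{for almost every }t. \tag{19}$$

Let $t<s<s+h<T$. Formula (5) for the claim $V_{s+h}$ shows that

$$w_{t+h}=\int w_{s+h}(\cdot+x)\,q_{s-t}(dx)$$

almost everywhere under the law of $X_{t+h}$. By (3), we have $(\int F\,dq_\tau)^2\le e^{k\tau}E(F(X_\tau)^2)$ for any $F$. Inserting this into (18) yields $\nu_h(t)\le e^{k(s-t)}\nu_h(s)$. In view of (19), $e^{kt}\frac d{dt}E((V_t^{\mathrm m})^2)$ is increasing outside a null set. Summing over the components, we conclude that $\rho_0$ is increasing. □

PROOF OF THEOREM 3.3. In this proof, constants may depend on the claim and on the law of $X$. Put $h:=T/N$ and let $\{x\}$ denote the fractional part. By Theorem 3.2, $J_N-J=(1+o(1))I_N$, where

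$$I_N:=h\int_0^T\{\tau/h\}\rho(T-\tau)\,d\tau .$$

Moreover, (9) and the boundedness of $(H_t)$ in $L^2$ show that

$$1+\int_0^s\rho_0(t)\,dt\quad\text{and}\quad1+E(|\psi_s|^2)\quad\text{are comparable, uniformly in }s<T. \tag{20}$$

*Step 1.* The functions $\tau\mapsto\{\tau/h\}$ converge to $1/2$ in the weak-$*$ topology of $L^\infty[0,T]$. This gives the limit in statement 1 if $\rho$ is integrable, and otherwise by truncation. The criterion for finiteness follows from (17) and (20).

If $f$ is Lipschitz, the functions $s\mapsto E(f(se^{X_\tau})Z_{0,\tau})$ are Lipschitz uniformly in $\tau\le T$. Formulas (18) and (19) hold for $V_t=H_t$ as well. In this case $\nu_h(t)\le Ch$, because $E(|S_t(e^\Delta-e^{\Delta'})|^2)\le Ch$. Hence

$$E(|\psi_t|_c^2)\le\frac d{dt}E\big((H_t^{\mathrm m})^2\big)\le C$$

for almost every $t$. By $L^2$-continuity, $E(|\psi_t|_c^2)\le C$ for all $t<T$.

*Step 2.* By (17), $h+I_N\asymp h+I_N^0$, where $I_N^0:=\int_0^T(\bar t-t)\rho_0(t)\,dt$. Since $\rho_0$ is increasing, for $n<N$ we have

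$$h\int_{t_{n-1}}^{t_n}\rho_0(t)\,dt\le2\int_{t_n}^{t_{n+1}}(\bar t-t)\rho_0(t)\,dt .$$

Summing over $n$ gives

$$I_N^0\le\int_0^T\min(h,T-t)\rho_0(t)\,dt\le3I_N^0 .$$

The middle term equals $\int_{T-h}^T\int_0^s\rho_0(t)\,dt\,ds$, so the first part of statement 2 follows from (20).

Under the additional assumption, $\tau^{1+a}\rho(T-\tau)$ is bounded, because $\rho$ is locally bounded on $[0,T)$. Substituting $\tau=hx$ and using dominated convergence, we get

$$h^{a-1}I_N\to\varrho\int_0^\infty\{x\}x^{-1-a}\,dx=-\varrho\,\zeta_{\mathrm R}(a)/a .$$

*Step 3.* By Lemmas 3.2 and A.1, the limit in statement 3 holds with $I(\pi)$ in place of $J_\pi-J$. Add to a given grid the equidistant grid with $\lceil\sqrt N\rceil$ intervals. This increases neither $J_\pi$ nor $I(\pi)$, it adds only $o(N)$ points, and it makes the mesh at most $T/\sqrt N$. On such grids $J_\pi-J=(1+o(1))I(\pi)$ uniformly, by Theorem 3.2. The limit follows.

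Finally, if $\rho=0$, then $U$ is constant by (9). Hence $dp=\operatorname{diag}(p_-)\,dR$, which means that $\phi$ is constant. □

**4. Payoffs with an integral representation.** Let $d=1$ and $f(s)=\int s^z\Pi(dz)$. Here $\Pi$ is a finite complex measure on a closed vertical strip on which $\|S_T^z\|_2$ is bounded. This is the setting of [12]. Inserting (10) into (5) gives

$$H_t=\int S_t^ze^{\eta(z)(T-t)}\Pi(dz),\qquad \psi_t=\int S_t^z\gamma(z)e^{\eta(z)(T-t)}\Pi(dz),$$

so that Theorem 2.1 reduces to [12], Theorem 3.1. As in that paper, let

$$\alpha(y,z):=\eta(y)+\eta(z)-k,\qquad \beta(y,z):=\Sigma(y,z)-c\gamma(y)\gamma(z).$$

In addition, put $\Gamma(z):=\gamma(z)^2-\gamma(z)$, $\mu:=\lambda^2+\lambda$ and

$$J_t(y,z):=S_0^{y+z}\beta(y,z)\int_0^te^{\alpha(y,z)(t-s)+\kappa(y+z)s}\,ds .$$

The first formula below is [12], Theorem 3.2. The second provides the correction for discrete trading.

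PROPOSITION 4.1. *We have $J=\iint J_T(y,z)\Pi(dy)\Pi(dz)$. For almost every $t$, we have $\rho(t)=\iint\rho(t;y,z)\Pi(dy)\Pi(dz)$, where*

$$\begin{aligned}\rho(t;y,z):=e^{\alpha(y,z)(T-t)}\Big(&S_0^{y+z}e^{\kappa(y+z)t}\big[c^2\Gamma(y)\Gamma(z)+c(\gamma(y)+\lambda)(\gamma(z)+\lambda)\beta(y,z)\big]\\&+c^2\mu\big(\mu-\Gamma(y)-\Gamma(z)\big)J_t(y,z)\Big).\end{aligned}$$

PROOF. We mark the processes that belong to the claim $S_T^z$ by the argument $z$. By Lemma 2.2, $\Psi(z)=(\gamma(z)+\lambda)H(z)$ and $p(z)=\gamma(z)H(z)_-+\lambda D(z)_-$. Therefore

$$dU(z)=\big(\Gamma(z)H(z)_--\mu D(z)_-\big)\,dR+(\gamma(z)+\lambda)\,dL(z). \tag{21}$$

Moreover,

$$E(H(y)_tH(z)_t)=S_0^{y+z}e^{(\eta(y)+\eta(z))(T-t)+\kappa(y+z)t},$$

$$\frac d{dt}E(L(y)_tL(z)_t)=\beta(y,z)E(H(y)_tH(z)_t).$$

The value process $D(y)$ starts from $0$ and has integrand $-\lambda D(y)_-$ and orthogonal part $L(y)$. So the polarized form of (8) gives

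$$E(D(y)_tH(z)_t)=E(D(y)_tD(z)_t)=e^{(\eta(y)+\eta(z))(T-t)}J_t(y,z).$$

Combining these identities with (21), we find

$$ce^{-k(T-t)}\frac d{dt}E\big(U^{\mathrm m}(y)_tU^{\mathrm m}(z)_t\big)=\rho(t;y,z).$$

Now $H=\int S_T^z\Pi(dz)$ is a Bochner integral in $L^2$. On European claims, the linear maps $H\mapsto D_T$ and, for $t<T$, $H\mapsto U_t^{\mathrm m}$ are bounded, by (11), (9) and (16). They therefore commute with this integral. This proves the formula for $J$, and it gives

$$\int_0^te^{k(T-s)}\rho(s)\,ds=\iint\int_0^te^{k(T-s)}\rho(s;y,z)\,ds\,\Pi(dy)\Pi(dz).$$

For fixed $t<T$, the Kunita–Watanabe inequality bounds $\int_0^t|\rho(s;y,z)|\,ds$ by a multiple of $\|S_T^y\|_2\|S_T^z\|_2$. Fubini's theorem completes the proof. □

**5. Examples.** Throughout this section $d=1$ and $h=T/N$. We denote the Brownian variance of $X$ by $\sigma^2$ and its Lévy measure by $\nu$. Then

$$c\gamma(z)=\sigma^2z+\int(e^{zx}-1)(e^x-1)\,\nu(dx). \tag{22}$$

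5.1. *The Black–Scholes model.* Here $J=0$, the process $H_t=u(t,S_t)$ is the Black–Scholes price, and $\phi$ is the delta. By Remark 3.1,

$$\rho(t)=e^{-k(T-t)}\sigma^4E\big((S_t^2\,\partial_s^2u(t,S_t))^2\big).$$

This is the squared cash gamma that governs discretized delta hedging (cf. [18]), reduced by the factor $e^{-k(T-t)}$.

The model also shows that the remainder in Theorem 3.2 is sharp. Let $\sigma=S_0=1$, $b=0$ and $f(s)=s^z$ with $z=h^{-1/2}$. Then $\rho(t)=z^2(z-1)^2e^{\kappa(2z)T-z^2(T-t)}$. With $B:=e^{\kappa(2z)T}(1-e^{-N})$, direct integration and [12], Theorem 2.2, give

$$I_N=B(1-\sqrt h)^2\,\frac{e-2}{e-1},\qquad J_N=B\Big(1-\frac{(e^{\sqrt h}-1)^2}{(e^h-1)(e-1)}\Big).$$

Consequently,

$$\frac{J_N}{I_N}=1+\Big(2-\frac1{e-2}\Big)\sqrt h+O(h),$$

and the coefficient of $\sqrt h$ is not zero.

5.2. *Jumps of finite variation.* Suppose that $\sigma=0$ and $\int(|x|\wedge1)\nu(dx)<\infty$, as in the variance gamma model. By (22), $\gamma$ is the transform of a finite signed measure. By (10), $r_\tau$ is the convolution of this measure with $q_\tau$, so its total variation is bounded in $\tau$. Hence $\psi$ is bounded for every bounded Borel payoff, and $N(J_N-J)$ has a finite limit.

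5.3. *The digital option.* Let $\sigma>0$, with arbitrary jumps and drift, and let $f=1_{[K,\infty)}$. Denote by $\varphi$ the density of $X_T$ at the point $\log(K/S_0)$. We claim that

$$\rho(T-\tau)\sim\frac{\sigma^3\varphi}{4\sqrt\pi\,c}\,\tau^{-3/2}\qquad\text{as }\tau\downarrow0. \tag{23}$$

By (16), $\rho_1(T-\tau)=O(1/\tau)$. In view of (17), it suffices to prove (23) for $\rho_0$.

Let $\Pi(dz)=K^{-z}dz/(2\pi iz)$ on the line $\Re z=1$. The payoff is the $L^2$-limit of the symmetrically truncated integrals $\int S_T^z\Pi(dz)$ ([12], proof of Lemma 4.2). As $|z|\to\infty$ on this line, (22) and the Lévy–Khinchine formula give $\gamma(z)\sim\sigma^2z/c$ and $\eta(z)\sim\kappa(z)\sim\sigma^2z^2/2$. Moreover, $|\Sigma(y,z)|$ is at most a multiple of $|yz|$. The argument of Proposition 4.1, applied to $\Psi^{\mathrm m}$, therefore yields the absolutely convergent integral

$$\rho_0(T-\tau)=c\iint(\gamma(y)+\lambda)(\gamma(z)+\lambda)\Sigma(y,z)S_0^{y+z}e^{\alpha(y,z)\tau+\kappa(y+z)(T-\tau)}\,\Pi(dy)\Pi(dz).$$

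Substitute $y=1+iu/\sqrt\tau$ and $y+z=2+iw$. For $\tau\le T/2$, the integrand of $\tau^{3/2}\rho_0(T-\tau)$ is dominated by a multiple of $(1+|u|+|w|)^2e^{-\sigma^2(u^2+Tw^2)/4}$. Hence

$$\tau^{3/2}\rho_0(T-\tau)\to\frac{\sigma^4}c\cdot\frac1{2\pi}\int\sigma^2u^2e^{-\sigma^2u^2}du\cdot\frac1{2\pi}\int(S_0/K)^{2+iw}e^{T\kappa(2+iw)}dw=\frac{\sigma^3\varphi}{4\sqrt\pi\,c},$$

which proves (23). Theorem 3.3 now gives

$$J_N-J\sim-\frac{\zeta_{\mathrm R}(1/2)\,\sigma^3\varphi}{2\sqrt\pi\,c}\sqrt{\frac TN}.$$

The exponent is the one found for discretized delta hedges in [4, 10]. Since $\sqrt\rho$ is integrable, optimal grids restore the rate $1/N$.

## APPENDIX: OPTIMAL GRIDS

For increasing $\rho$, Seppälä [17] showed that the rate $1/N$ is attainable if and only if $\sqrt\rho$ is integrable. We need the exact constant under a weaker assumption. The argument is the usual one from quantization theory.

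LEMMA A.1. *Let $\rho\ge0$ be Riemann integrable on compact subintervals of $[0,T)$. Suppose that (17) holds with an increasing $\rho_0$ and an integrable $\rho_1$. Then, with the infimum taken over grids with at most $N$ intervals,*

$$\lim_{N\to\infty}N\inf_\pi I(\pi)=\frac12\Big(\int_0^T\sqrt{\rho(t)}\,dt\Big)^2 .$$

PROOF. Note that $I(\pi)$ does not increase when points are added. Fix $\epsilon>0$. Consider a step function on $[0,T-\epsilon]$ with values $a_j^2$, $a_j\ge0$, on finitely many intervals of lengths $l_j$, and put $Q:=\sum_ja_jl_j$.

Suppose first that the step function lies below $\rho$. Add the endpoints of its intervals to $\pi$. If the $j$th interval is then divided into $n_j$ parts, we have $\sum_jn_j\le N+O(1)$ and, by the Cauchy–Schwarz inequality,

$$I(\pi)\ge\sum_j\frac{a_j^2l_j^2}{2n_j}\ge\frac{Q^2}{2(N+O(1))}.$$

The supremum over such step functions and over $\epsilon$ gives the lower bound.

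For the upper bound we may assume that $\sqrt\rho$, and hence $\sqrt{\rho_0}$, is integrable. Take a positive step function above $\rho$ and divide its $j$th interval into $\lceil Na_jl_j/Q\rceil$ equal parts. The contribution of $[0,T-\epsilon]$ to $I(\pi)$ is then at most $Q^2/(2N)$.

On $[T-\epsilon,T]$ we superpose two partitions into $n:=\lceil\delta N\rceil$ parts, where $\delta>0$. The first is equidistant, and the second divides the integral of $\sqrt{\rho_0}$ equally. We have $\rho\le2\rho_0+2\rho_1$ and

$$(\bar t-t)\rho_0(t)\le\sqrt{\rho_0(t)}\int_t^{\bar t}\sqrt{\rho_0(s)}\,ds .$$

So the contribution of $[T-\epsilon,T]$ is at most

$$\frac1n\Big(\Big(\int_{T-\epsilon}^T\sqrt{\rho_0(t)}\,dt\Big)^2+2\epsilon\int_0^T\rho_1(t)\,dt\Big).$$

The whole grid has at most $(1+2\delta)N+O(1)$ intervals. Let $N\to\infty$, then take the infimum over the step functions, then let $\epsilon\to0$, and finally let $\delta\to0$. □
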